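# Homogeneous graphs with locally finite automorphism groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The countable random graph can be linearly ordered so that it stays homogeneous. Basso and Zucker asked whether the same holds for every uncountable homogeneous graph which embeds all finite graphs. We answer this negatively in ZFC. In every uncountable cardinality there is such a graph whose full automorphism group is locally finite, so every linear order makes it rigid. For free amalgamation classes with one 1-type we also give counterexamples with a free automorphism group and any prescribed degree of homogeneity.

## §0 Introduction

Kechris, Pestov and Todorcevic [KPT] computed the universal minimal flow of the automorphism group of the random graph from its homogeneous expansion by a linear order. Bartošová [Ba] extended their theory to uncountable structures. It remained unclear whether the expansion itself must exist there, and Basso and Zucker [BZ] asked the following. If $M$ is an uncountable $\omega$-homogeneous graph embedding every finite graph, is there a linear order $<$ such that $(M,<)$ is $\omega$-homogeneous?

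We show that the answer is no in every uncountable cardinality. In §1 we build such an $M$ with $\operatorname{Aut}(M)$ locally finite, so no non-trivial automorphism preserves any linear order (Conclusion 1.12). In §2 a second construction covers $K_n$-free graphs, hypergraphs and other free amalgamation classes, and also $\kappa$-homogeneous models. There the automorphism group is free (Conclusion 2.6).

The usual homogeneous models behave differently. Dense free groups of automorphisms exist for countable $\aleph_0$-categorical structures (Macpherson [Ma]) and for saturated models (Melles and Shelah [MS]). Two earlier results are closest to §1. Bhattacharjee and Macpherson [BM] found a *dense* locally finite group of automorphisms of the countable random graph. Hickin [Hi] constructed universal locally finite groups of size $\aleph_1$ with only inner automorphisms.

Our way of extending partial isomorphisms by switching edges modulo 2 adapts the valuation method of Hubička, Konečný and Nešetřil [HKN]. We combine it with elementary abelian covers of the kind used by Auinger and Steinberg [AS]. The finite support argument in 1.8(5) goes back to Higman and Stone [HS]; Shelah [Sh] uses a version of it to control automorphisms. Besides the tree of a free product [Se], we quote only Schmidt's theorem that an extension of a locally finite group by a locally finite group is locally finite [Ro, 14.3.1].

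**0.1 Definition.** 1) A relational structure is *$\kappa$-homogeneous* if every isomorphism between substructures of size $<\kappa$ extends to an automorphism. It is *rigid* if it has no non-trivial automorphism.

2) $Y\subseteq^*Z$ means that $Y\setminus Z$ is finite, and $=^*$ is the associated equivalence. We write $+$ for symmetric difference. $\operatorname{FSym}(X)$ is the group of permutations of $X$ with finite support.

3) For a graph $(X,E)$, where $E\subseteq[X]^2$, let $E(x)$ be the set of neighbours of $x$. For $Y\subseteq X$ put
$$\partial Y=\{x\in X: E(x)\cap Y\text{ is infinite}\}.$$
Thus $Y\subseteq^*Z$ implies $\partial Y\subseteq\partial Z$.

4) A set of pairs is *thin* if some finite set meets all its members. $\operatorname{NAut}(X)$ is the group of permutations $h$ of $X$ such that $hE+E$ is thin. Equivalently, $h$ preserves adjacency and non-adjacency outside a finite set of vertices. This group contains $\operatorname{Aut}(X)$ and $\operatorname{FSym}(X)$.

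## §1 The case of graphs

Fix an uncountable cardinal $\lambda$. An ordinal $\delta+m$, with $\delta$ zero or a limit and $m<\omega$, is called even or odd according to $m$.

**1.1 Definition.** $N$ is the graph on $\lambda$ whose edges are:

- (a) all pairs of even ordinals;
- (b) the pairs $\{\beta,\alpha\}$ with $\beta$ odd, $\alpha$ even and $\beta<\alpha$;
- (c) the pairs $\{\delta+m,\delta+3m\}$ with $\delta$ zero or a limit and $m<\omega$ odd.

**1.2 Claim.** $\operatorname{NAut}(N)=\operatorname{FSym}(\lambda)$.

*Proof.* Let $h\in\operatorname{NAut}(N)$. The even ordinals form a clique, and no clique contains three odd ordinals. So $h$ and $h^{-1}$ map all but finitely many even ordinals to even ordinals. Choose a cofinite $Y$ on which $h$ preserves parity, adjacency and non-adjacency.

By 1.1(b), $h$ preserves the order between members of $Y$ of opposite parity. Let $Z=\{\alpha\in Y:\alpha+1\in Y\}$. If $\alpha<\beta$ in $Z$ have the same parity, then $h(\alpha)<h(\alpha+1)<h(\beta)$. Hence $h\restriction Z$ is an increasing bijection between cofinite subsets of $\lambda$.

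The increasing enumeration of a cofinite subset of $\lambda$ maps each interval $[\delta,\delta+\omega)$ into itself. So $h$ is the identity on all but finitely many of these intervals. On each remaining interval there is an integer $s$ with $h(\delta+m)=\delta+(m+s)$ for all large $m$. Now 1.1(c) gives $3m+s=3(m+s)$ for large odd $m$, so $s=0$. $\square_{1.2}$

**1.3 Definition.** A *tiling* of a graph $X$ is a family $\langle T_b:b\in B\rangle$ of subsets of $X$, indexed by the vertices of a graph $B$, such that:

- (a) each $T_b$ contains an uncountable clique $K$ with $T_b\subseteq^*\partial K$;
- (b) $\partial T_b\subseteq^*T_b$, and $T_b\cap T_{b'}$ is finite for $b\ne b'$;
- (c) every uncountable clique has infinite intersection with some $T_b$;
- (d) distinct $b,b'$ are adjacent iff there are infinitely many pairwise disjoint edges with one end in $T_b$ and the other in $T_{b'}$;
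- (e) for every finite $F\subseteq X$ of odd size there is $b$ such that infinitely many members of $T_b$ have an odd number of neighbours in $F$.

**1.4 Observation.** 1) The single set $\lambda$ is a tiling of $N$.

2) Clauses (a)–(d) remain true if a thin set is added, modulo 2, to the edge set.

3) If $X$ is tiled and $h\in\operatorname{NAut}(X)$, then there is a unique $\bar h\in\operatorname{Aut}(B)$ with $h(T_b)=^*T_{\bar h(b)}$ for all $b$. The map $h\mapsto\bar h$ is a homomorphism.

*Proof.* 1) For (a), take the even ordinals. For (e), every even ordinal above $\max F$ is adjacent to all of $F$. The other clauses are trivial.

2) Such a change alters each $\partial Y$ by a finite set, and it alters no pair avoiding a fixed finite set.

3) Fix $b$ and take $K$ as in (a). After deleting finitely many points, $h(K)$ is a clique. By (c) it meets some $T_{b'}$ in an infinite set, so $h(K)\subseteq\partial T_{b'}\subseteq^*T_{b'}$. Therefore
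$$h(T_b)\subseteq^*\partial h(K)\subseteq\partial T_{b'}\subseteq^*T_{b'}.$$
Likewise $h^{-1}(T_{b'})\subseteq^*T_{b''}$ for some $b''$, and (b) forces $b''=b$. So $h(T_b)=^*T_{b'}$, and $b'$ is unique by (b). By (d), the permutation $b\mapsto b'$ is an automorphism of $B$. $\square_{1.4}$

**1.5 Definition.** Let $\ell$ be a function from a set $I$ to the positive integers.

1) The vertices of the *grid* $C(I,\ell)$ are the finitely supported $c:I\to\omega$ with $c(i)\le\ell(i)$ for all $i$. Two of them are adjacent if they differ at exactly one $i$, and there by 1. This $i$ is the *direction* of the edge.

2) For a permutation $\pi$ of $I$ preserving $\ell$ and a finite $J\subseteq I$, the automorphism $\varphi_{\pi,J}$ of the grid is defined by
$$\varphi_{\pi,J}(c)(\pi i)=\begin{cases}c(i)&\text{if }\pi i\notin J,\\ \ell(i)-c(i)&\text{if }\pi i\in J.\end{cases}$$

**1.6 Observation.** Every automorphism of $C(I,\ell)$ is $\varphi_{\pi,J}$ for unique $\pi,J$. The map $\varphi_{\pi,J}\mapsto\pi$ is a homomorphism whose kernel is an elementary abelian 2-group.

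*Proof.* Opposite edges of a 4-cycle have the same direction. Two edges with a common vertex have the same direction iff they lie on no common 4-cycle. Any two edges of the same direction are connected by finitely many steps of these two kinds. So an automorphism $\varphi$ permutes the directions, say by $\pi$.

Deleting the edges of direction $i$ leaves the components $\{c:c(i)=k\}$ for $k\le\ell(i)$, and the deleted edges join consecutive components. So $\ell(\pi i)=\ell(i)$, and $\varphi(c)(\pi i)$ is either always $c(i)$ or always $\ell(i)-c(i)$. The second case occurs only finitely often, because $\varphi(0)$ has finite support. The last assertion is immediate. $\square_{1.6}$

**1.7 Definition.** Let $(X,E)$ be a graph of size $\lambda$ containing $N$ as an induced subgraph, and let $\ell$ be an odd positive integer.

1) $D=\{qE+q'E:q,q'\in\operatorname{FSym}(X)\}$. Every member of $D$ is thin.

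2) $I$ is the set of pairs $i=(A_i,\Delta_i)$ with $A_i\subseteq X$ finite, $\Delta_i\in D$ and $\Delta_i\cap[A_i]^2=\emptyset$.

3) $C=C(I,\ell)$, with $\ell$ read as a constant function. For $c\in C$ let
$$E_c=E+\sum_{i\,:\,c(i)\text{ odd}}\Delta_i.$$

4) The graph $X[\ell]$ is defined as follows.

- (a) Its vertices are the classes $[x,c]$ of pairs in $X\times C$. Here $[x,c]=[y,c']$ iff $x=y$ and $c(i)=c'(i)$ for every $i$ with $x\notin A_i$. We say that $[x,c]$ lies *over* $x$.
- (b) Its *horizontal* edges are $\{[x,c],[y,c]\}$ for $\{x,y\}\in E_c$.
- (c) Its *vertical* edges are $\{[x,c],[x,c']\}$ for adjacent $c,c'$ with $[x,c]\neq[x,c']$.

5) The set $X_c=\{[x,c]:x\in X\}$ is called a *sheet*.

**1.8 Claim.** *In the situation of 1.7:*

1) *The map $x\mapsto[x,c]$ is an isomorphism from $(X,E_c)$ onto the subgraph induced on $X_c$. So we may identify $X$ with $X_0$.*

2) *$X[\ell]$ has size $\lambda$ and embeds every finite graph. If $A\subseteq X$ and $|A|\le1$, then $A_i=A$ for infinitely many $i$.*

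3) *Let $c\ne c'$, and let $F$ be the finite set $\bigcup\{A_i:c(i)\ne c'(i)\}$. For $x,y\notin F$, the vertices $[x,c],[y,c']$ are distinct. They are adjacent iff $x=y$ and $c,c'$ are adjacent.*

4) *$\partial X_c\subseteq X_c$.*

5) *Every uncountable clique has an uncountable subset inside one sheet.*

6) *Every automorphism of $X$, and every isomorphism between finite induced subgraphs of $X$, extends to an automorphism of $X[\ell]$.*

*Proof.* 1) A sheet contains no vertical edge. Suppose $x\ne y$, $[x,c]=[x,e]$ and $[y,c]=[y,e]$. Then $c$ and $e$ differ only at indices $i$ with $x,y\in A_i$, and for these $\{x,y\}\notin\Delta_i$. So $E_c$ and $E_e$ agree on $\{x,y\}$.

2) The size is clear. The vertices $1$, $3$ and $\omega\cdot k+1$ (for $0<k<\omega$) of $N$ span exactly one edge. Every finite partial injection of $X$ extends to a member of $\operatorname{FSym}(X)$. So for every finite $A\subseteq X$ and every pair $a\in[A]^2$ there is $\Delta\in D$ with $\Delta\cap[A]^2=\{a\}$. Since $(\emptyset,\Delta)\in I$, every graph on $A$ is induced by some $E_c$. It also follows that $D$ is infinite, which gives the last statement.

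3) All representatives of $[x,c]$ have the same value at each $i$ with $x\notin A_i$. So if $c(i)\ne c'(i)$, then all representatives of $[x,c]$ have value $c(i)$ at $i$, and all representatives of $[y,c']$ have value $c'(i)$ there. Hence the two vertices lie in no common sheet. A vertical edge joins them exactly in the stated case.

4) Suppose $[y,c']\notin X_c$. Choose $i$ with $y\notin A_i$ and $c(i)\ne c'(i)$. If $[x,c]$ and $[y,c']$ lie in a common sheet, then $x\in A_i$. So every neighbour of $[y,c']$ in $X_c$ lies over a member of the finite set $A_i\cup\{y\}$.

5) The vertices over a fixed $x$ form a grid, which has no triangle. So the clique contains vertices $[x,c_x]$ for all $x$ in some uncountable $Y\subseteq X$. Any two of them lie in a common sheet. Hence $c_x(i)=c_y(i)$ whenever $x,y\in Y\setminus A_i$. Call this common value $c(i)$.

Suppose that $c(i_n)\ne0$ for distinct $i_n$, $n<\omega$. Choose $x\in Y\setminus\bigcup_nA_{i_n}$. Then $c_x(i_n)\ne0$ for all $n$, although $c_x$ has finite support. So $c\in C$, and $[x,c_x]=[x,c]$ for all $x\in Y$.

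6) Each $q\in\operatorname{Aut}(X)\cup\operatorname{FSym}(X)$ preserves $D$, so it permutes $I$ by $\pi(A,\Delta)=(qA,q\Delta)$. Suppose that $J\subseteq I$ is finite and
$$qE+E=\sum_{j\in J}\Delta_j.$$
Put $\varphi=\varphi_{\pi,J}$. Since $\ell$ is odd,
$$E_{\varphi(c)}=E+\sum_{j\in J}\Delta_j+\sum_{i\,:\,c(i)\text{ odd}}q\Delta_i=qE_c.$$
Also $x\in A_i$ iff $qx\in A_{\pi i}$. So $[x,c]\mapsto[qx,\varphi(c)]$ is a well-defined automorphism of $X[\ell]$.

For $q\in\operatorname{Aut}(X)$ take $J=\emptyset$. For a finite partial isomorphism $p$, choose $q\in\operatorname{FSym}(X)$ extending $p$. Then $j=(\operatorname{Rang}(p),qE+E)$ belongs to $I$, and we take $J=\{j\}$. For $x\in\operatorname{Dom}(p)$ we have $px\in A_j$, so $[x,0]$ is mapped to $[px,\varphi(0)]=[px,0]$. $\square_{1.8}$

Below, $B\times C$ is the Cartesian product of graphs: two pairs are adjacent if they agree in one coordinate and are adjacent in the other.

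**1.9 Claim.** *In the situation of 1.7, let $\langle T_b:b\in B\rangle$ be a tiling of $X$, and put $T_{b,c}=\{[x,c]:x\in T_b\}$. Then:*

1) *$X_c=\bigcup_{b\in B}\partial T_{b,c}$ for every $c\in C$.*

2) *$\langle T_{b,c}:(b,c)\in B\times C\rangle$ is a tiling of $X[\ell]$.*

*Proof.* 1) The inclusion $\supseteq$ follows from 1.8(4). For the other inclusion, fix $x\in X$. Write $E_c=q_1E+\dots+q_mE$ with $m$ odd and $q_k\in\operatorname{FSym}(X)$. Since $(q_kE)(x)=^*E(q_k^{-1}x)$, cancelling repetitions gives
$$E_c(x)=^*\sum_{y\in F}E(y)$$
for a set $F$ of odd size. By 1.3(e), $E_c(x)$ meets some $T_b$ in an infinite set.

2) By 1.8(1) and 1.4(2), clauses (a)–(d) hold inside each sheet. This gives (a). Clause (b) follows using 1.8(3),(4), and clause (c) follows using 1.8(5).

For (d), it remains to compare $T_{b,c}$ and $T_{b',c'}$ with $c\ne c'$. By 1.8(3), there are infinitely many disjoint edges between them iff $c,c'$ are adjacent and $T_b\cap T_{b'}$ is infinite. The last condition means $b=b'$.

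For (e), let $F$ be a non-empty finite set of vertices. Fix representatives for its members, and let $v=[x,c]$ be one of them. By 1.8(2), choose $i$ with $A_i=\{x\}$ at which all these representatives vanish. Let $c'$ be $c$ with the value at $i$ changed to 1. Then $F\cap X_{c'}=\{v\}$. By part 1), $v$ has infinitely many neighbours in some $T_{b,c'}$. By 1.8(4), the other members of $F$ have only finitely many neighbours there. $\square_{1.9}$

**1.10 Claim.** *In the situation of 1.9, let $h\in\operatorname{NAut}(X[\ell])$. Suppose that $\bar h(b,c)=(\psi(b),\varphi(c))$, where $\psi\in\operatorname{Aut}(B)$ and $\varphi=\varphi_{\pi,J}$. Then:*

- (a) *there is a unique permutation $q$ of $X$ with $A_{\pi i}=qA_i$ for all $i$;*
- (b) *$h([x,c])=[qx,\varphi(c)]$ for all but finitely many vertices, and for all vertices if $h$ is an automorphism;*
- (c) *$\pi i=(qA_i,q\Delta_i)$ for all $i$, and $q\in\operatorname{NAut}(X)$.*

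*Proof.* Let $F$ be a finite set outside which $h$ preserves adjacency and non-adjacency. Take $F=\emptyset$ if $h$ is an automorphism. By 1.9(1):

$(*)$ if $v\notin F$, then $v\in X_c$ iff $h(v)\in X_{\varphi(c)}$.

Let $I_x=\{i:x\in A_i\}$. These sets are distinct for distinct $x$, since $(\{x\},\emptyset)\in I$. If $v$ lies over $x$, then $I_x$ is exactly the set of coordinates which are not constant on $\{c:v\in X_c\}$. So if $v\notin F$ lies over $x$ and $h(v)$ lies over $y$, then $(*)$ gives $\pi(I_x)=I_y$.

By 1.8(2), infinitely many vertices lie over each point. So some vertex over any given point avoids $F$, and some avoids $h(F)$. Hence $\pi(I_x)=I_{qx}$ defines a permutation $q$ of $X$. This proves (a), and (b) now follows from $(*)$.

For (c), fix $i$. Choose $j\ne i$ with $A_j=\emptyset$ at which the representatives of the members of $F$ vanish. Let $c$ and $c'$ be the characteristic functions of $\{j\}$ and $\{i,j\}$. The sheets $X_c,X_{c'}$ avoid $F$, so
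$$qE_c=E_{\varphi(c)},\qquad qE_{c'}=E_{\varphi(c')}.$$
Adding these equations gives $q\Delta_i=\Delta_{\pi i}$. The first equation also shows that $qE+E=q(E+E_c)+(E_{\varphi(c)}+E)$ is thin. $\square_{1.10}$

**1.11 Claim.** *Let $M_0=N$, $M_{n+1}=M_n[2n+1]$ and $M=\bigcup_{n<\omega}M_n$. Then $M$ is an $\omega$-homogeneous graph of size $\lambda$ embedding every finite graph, and $\operatorname{Aut}(M)$ is locally finite of size $\lambda$.*

*Proof.* A finite partial isomorphism lies in some $M_n$. By 1.8(6) it extends to an automorphism of $M_{n+1}$, and then successively to all later stages. Together with 1.8(2), this proves the assertions about $M$. As $\operatorname{Aut}(M)$ is transitive, it has size at least $\lambda$.

Let $I_n,C_n$ be the index set and the grid used to form $M_{n+1}$. We regard the sets $I_n$ as disjoint. Let $B$ be the grid on $\bigcup_nI_n$ with $\ell=2n+1$ on $I_n$. Let $B_n$ be its subgrid supported on $\bigcup_{m<n}I_m$, so that $B_{n+1}=B_n\times C_n$. By 1.4(1) and 1.9 we get tilings $\langle T_b:b\in B_n\rangle$ of $M_n$, each extending the previous one.

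$(*)_1$ The family $\langle T_b:b\in B\rangle$ is a tiling of $M$, and in $M$ we have $M_n=\bigcup_{b\in B_n}\partial T_b$.

[Why? By 1.8(4), a vertex outside $M_n$ has finitely many neighbours in $M_n$. So for $b\in B_n$, the set $\partial T_b$ is the same in $M_n$ and in $M$. The equality now follows from 1.3(e) for singletons. An uncountable clique has an uncountable subset in some $M_n$, which gives 1.3(c). The other clauses are inherited from the stages.]

$(*)_2$ Claim 1.10 applies to every $h\in\operatorname{NAut}(M_{n+1})$.

[Why? By 1.6, the permutation of directions induced by $\bar h$ preserves $\ell$, so it preserves each $I_m$. Hence $\bar h$ acts separately on $B_n$ and on $C_n$.]

$(*)_3$ $\operatorname{NAut}(M_n)$ is locally finite of size $\lambda$.

[Why? For $n=0$ use 1.2. For $n+1$, consider the homomorphism $h\mapsto\varphi$ given by 1.10. By 1.10(a),(b), its kernel lies in $\operatorname{FSym}(M_{n+1})$. On its image, $\varphi\mapsto q$ is a homomorphism into $\operatorname{NAut}(M_n)$. By 1.10(c), the kernel of this second map consists of maps $\varphi_{\mathrm{id},J}$. So it is an elementary abelian 2-group of size at most $\lambda$. Now apply Schmidt's theorem twice.]

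Let $G_n$ be the group of those $f\in\operatorname{Aut}(M)$ with $f(M_m)=M_m$ for all $m\ge n$.

$(*)_4$ $\operatorname{Aut}(M)=\bigcup_nG_n$.

[Why? Write $\bar f=\varphi_{\pi,J}$ and choose $n$ with $J\subseteq\bigcup_{m<n}I_m$. Since $\pi$ preserves each $I_m$, we have $\bar f(B_m)=B_m$ for $m\ge n$. Now use $(*)_1$.]

$(*)_5$ Restriction to $M_n$ is injective on $G_n$.

[Why? Suppose that $f\in G_n$ is the identity on $M_m$, where $m\ge n$. Apply 1.10 to $h=f\restriction M_{m+1}$. Since $h$ fixes the tiles $T_{b,0}$, we have $\varphi(0)=0$, so $J=\emptyset$. Then 1.10(b) gives $q=\mathrm{id}$, and 1.10(c) gives $\pi=\mathrm{id}$. By 1.10(b) again, $h$ is the identity. Continue by induction on $m$.]

So $\operatorname{Aut}(M)$ is the union of a countable increasing chain of locally finite groups of size at most $\lambda$. $\square_{1.11}$

A permutation of finite order which preserves a linear order is the identity. Hence we have proved:

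**1.12 Conclusion.** *For every uncountable $\lambda$ there is a graph $M$ of size $\lambda$ such that:*

- (a) *$M$ is $\omega$-homogeneous and embeds every finite graph;*
- (b) *$\operatorname{Aut}(M)$ is a locally finite group of size $\lambda$;*
- (c) *for every linear order $<$ on $M$, the structure $(M,<)$ is rigid, and so is not $\omega$-homogeneous.*

## §2 The case of free amalgamation classes

Switching edges can create forbidden configurations, so here we glue along trees instead. Fix an infinite regular $\kappa$ and a cardinal $\lambda=\lambda^{<\kappa}>\kappa$. Note that $\operatorname{cf}(\lambda)\ge\kappa$.

**2.1 Definition.** 1) A *link* of a relational structure is the range of a non-constant tuple satisfying one of its relations. A structure is the *free amalgam* of two substructures if it is their union and each link lies in one of them.

2) A class $\mathcal K$ of finite structures in a finite relational vocabulary is *suitable* if:

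- (a) it is closed under isomorphisms, substructures and free amalgams, including disjoint unions;
- (b) it has exactly one one-element structure up to isomorphism;
- (c) some member has a link.

Examples are graphs, $K_n$-free graphs for $n\ge3$, and $r$-uniform hypergraphs for $r\ge2$.

3) Fix a suitable $\mathcal K$. Let $\overline{\mathcal K}$ be the class of structures all of whose finite substructures are in $\mathcal K$. It is closed under free amalgams and directed unions.

4) Let $r\ge2$ be the least size of a link in a member of $\mathcal K$. Fix $R\in\mathcal K$ whose universe $\{0,\dots,r-1\}$ is a link. It has no other link.

5) A *box* is a sequence $Y_0,\dots,Y_{r-1}$ of disjoint sets of size $\kappa^+$ all of whose transversals are links. A *sub-box* is a box obtained by shrinking the sets $Y_j$.

6) We define a structure $P$ whose elements are *points* and *lines*.

- (a) The points are the ordinals below $\lambda$, divided into classes $\Lambda_1,\dots,\Lambda_{r-1}$ of size $\lambda$.
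- (b) The lines are the sets $[\gamma,\lambda)$ for $\gamma<\lambda$, and the sets $\lambda\setminus\{\beta\}$ for $1\ne\beta<\lambda$.
- (c) Whenever $X$ is a line and $\alpha_j\in X\cap\Lambda_j$ for $1\le j<r$, the map $0\mapsto X$, $j\mapsto\alpha_j$ embeds $R$ in $P$. There are no other links.

7) Fix $\lambda$ pairwise disjoint sets, each consisting of $\kappa$ lines of the form $[\gamma,\lambda)$. We call them *handles*.

**2.2 Observation.** $P$ is a rigid member of $\overline{\mathcal K}$. It has a box in which $Y_0$ consists of complements of singletons and $Y_j\subseteq\Lambda_j$ for $j\geq1$.

*Proof.* Let $S\subseteq P$ be finite with $|S|\ge2$. If any two members of $S$ lie on a link inside $S$, then $S$ is a copy of $R$. Otherwise $S$ is a free amalgam of two proper substructures. So $S\in\mathcal K$ by induction on $|S|$. For the box, choose the omitted points outside $\{1\}\cup Y_1\cup\dots\cup Y_{r-1}$.

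Call two distinct elements *linked* if they lie on a common link. Two lines are never linked. Two points are linked iff their classes differ. A point is linked to a line iff it belongs to that line.

The line $\lambda$ is the only element $u$ such that no two elements not linked to $u$ are linked to each other. Indeed, for a line $X\ne\lambda$, consider the line $\lambda$ and a point outside $X$. For a point $\alpha$, consider the line $[\alpha+1,\lambda)$ and a point on it in the class of $\alpha$.

So an automorphism fixes the line $\lambda$, and hence preserves points, lines and membership. It therefore permutes the complements of lines. Those with at least two elements are the ordinals $\gamma$ with $2\le\gamma<\lambda$. They are well ordered by inclusion, so each is fixed. Hence every point $\alpha\ge2$ is fixed. Finally, $\{0\}$ is the complement of a line and $\{1\}$ is not. $\square_{2.2}$

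**2.3 Definition.** We define increasing continuous chains of structures $M_\alpha\in\overline{\mathcal K}$ of size $\lambda$ and of free groups $G_\alpha$ acting on them, for $\alpha\le\kappa$.

1) $G_0$ is trivial. $M_0$ is the disjoint union of $P$ and one copy of each member of $\overline{\mathcal K}$ of size $<\kappa$, up to isomorphism.

2) Given $M_\alpha$, form $M_\alpha^+$ by adding the $G_\alpha$-set $G_\alpha/\langle g^2\rangle$ for each $g\in G_\alpha\setminus\{1\}$. The new elements lie on no link.

3) Let $\Pi_\alpha$ be the set of isomorphisms between substructures of $M_\alpha$ of size $<\kappa$. It has size $\lambda$. We regard the sets $\Pi_\alpha$ as disjoint. To each $p\in\Pi_\alpha$ assign two handles $L_p,L'_p$ such that:

- (a) no handle is assigned twice in the whole construction;
- (b) if $A=\operatorname{Dom}(p)\cup\operatorname{Rang}(p)$ and $L\in\{L_p,L'_p\}$, then $A\cap L=\emptyset$ and no link inside $A\cup L$ meets $L$.

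Claim 2.4 shows that this is possible. Extend $p$ by a bijection $L_p\to L'_p$, obtaining $p^+$. By clause (b) and 2.1(2)(b), $p^+$ is a partial isomorphism.

4) $G_{\alpha+1}$ is the free product of $G_\alpha$ and the free group on $\{t_p:p\in\Pi_\alpha\}$. The structure $M_{\alpha+1}$ is the quotient of $G_{\alpha+1}\times M_\alpha^+$ by the identifications
$$(gh,x)\sim(g,hx)\quad(h\in G_\alpha),\qquad (gt_p,x)\sim(g,p^+x)\quad(x\in\operatorname{Dom}(p^+)).$$
Its relations are the images of those on the copies $\{g\}\times M^+_\alpha$, and $G_{\alpha+1}$ acts on the first coordinate. We identify $x\in M_\alpha^+$ with the class of $(1,x)$, so $t_p$ extends $p^+$.

To justify the last step, let $\mathbb T$ be the tree of the free product [Se]. Its vertices are the cosets $gG_\alpha$, and it has an edge $(g,p)$ between $gG_\alpha$ and $gt_pG_\alpha$ for each $g$ and $p$. The construction places a copy of $M_\alpha^+$ at each vertex; we call it a *part*. The two parts at the ends of $(g,p)$ are glued along the *joint*
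$$g\operatorname{Rang}(p^+)=gt_p\operatorname{Dom}(p^+),$$
which has size $\kappa$. Since $\mathbb T$ is a tree, over any finite subtree this is an iterated free amalgam. Consequently:

$\circledast$ Each part is a substructure isomorphic to $M^+_\alpha$, each link lies in a part, and $M_{\alpha+1}\in\overline{\mathcal K}$. An element of two parts lies in every joint on the path between them.

In particular, the parts containing a given element form a subtree.

**2.4 Claim.** *The construction can be carried out, and for every $\alpha\le\kappa$:*

- (a) *if $F\subseteq M_\alpha\setminus P$ is finite, then at most $\kappa$ elements of $P$ lie on links inside $F\cup P$ which meet $F$;*
- (b) *if $g\in G_\alpha\setminus\{1\}$ and $|P\cap gP|\ge\kappa$, then for some $p\in\bigcup_{\beta<\alpha}\Pi_\beta$, either $g=t_p$ and $P\cap gP\subseteq L'_p\cup\operatorname{Rang}(p)$, or $g=t_p^{-1}$ and $P\cap gP\subseteq L_p\cup\operatorname{Dom}(p)$;*
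- (c) *every box in $M_\alpha$ has a sub-box inside $gP$ for some $g\in G_\alpha$.*

*Proof.* We use induction on $\alpha$. For $\alpha=0$, clauses (a) and (b) are trivial. Clause (c) holds because a box is connected by links and has size $\kappa^+$. At a limit, (a) and (b) are inherited, and every box has a sub-box in an earlier stage because $\alpha\le\kappa$. So assume the claim for some $\alpha<\kappa$.

$(*)_1$ The handles can be assigned.

[Why? Divide the handles in advance into families of size $\lambda$ indexed by $\kappa\times\lambda$, and reserve one family for each $p$. Let $A$ be as in 2.3(3)(b). Apply (a) to the finite subsets of $A\setminus P$. It follows that at most $\kappa$ handles meet a link inside $A\cup P$ which meets $A\setminus P$.

Any other link inside $A\cup L$ meeting a handle $L$ lies in $P$. It therefore contains a line $[\gamma,\lambda)\in L$ and a point $\beta\in A$ with $\gamma\le\beta$. The points in $A$ are bounded in $\lambda$. So fewer than $\lambda$ handles are excluded altogether.]

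$(*)_2$ Clause (a) holds for $\alpha+1$.

[Why? Links inside $M^+_\alpha$ lie in $M_\alpha$, and the induction hypothesis covers them. For $v\in F\setminus M_\alpha^+$, take the first edge on the path from the vertex $G_\alpha$ to the subtree of $v$. By $\circledast$, its joint contains every element of $P$ which lies on a link with $v$.]

$(*)_3$ Clause (b) holds for $\alpha+1$.

[Why? Call the handles assigned at stage $\alpha$ *new*. They are disjoint from those assigned earlier. So the induction hypothesis gives:

$(\dagger)$ if $L$ is new, $h\in G_\alpha$ and $|L\cap hP|=\kappa$, then $h=1$.

The edges at a vertex $uG_\alpha$ correspond bijectively to the pairs $(h,L)$ with $h\in G_\alpha$ and $L$ new. The corresponding joint consists of $uhL$ and fewer than $\kappa$ further elements.

Let $g\in G_{\alpha+1}\setminus G_\alpha$ and suppose that $S=P\cap gP$ has size at least $\kappa$. Every joint on the path from $G_\alpha$ to $gG_\alpha$ contains $S$. An inner vertex of this path would give $(h,L)\ne(h',L')$ with $|hL\cap h'L'|=\kappa$. But then $h=h'$ by $(\dagger)$, and so $L=L'$.

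Hence the path is a single edge. Replacing $g$ by $g^{-1}$ if necessary, we have $g=ht_ph'$ with $h,h'\in G_\alpha$. The joint is
$$h\operatorname{Rang}(p^+)=gh'^{-1}\operatorname{Dom}(p^+).$$
Since $S\subseteq P$, $(\dagger)$ gives $h=1$. Since $S\subseteq gP$, it gives $h'=1$. So $g=t_p$ and $S\subseteq\operatorname{Rang}(p^+)$.]

$(*)_4$ Clause (c) holds for $\alpha+1$.

[Why? Let $Y$ be the union of a box and let $e$ be an edge of $\mathbb T$. Each element of $Y$ outside the joint of $e$ has its subtree on one side of $e$. These elements still form a box, so by $\circledast$ the side is the same for all of them. Direct $e$ towards that side.

There is no infinite directed ray. Otherwise some $v\in Y$ would avoid all its joints, and the subtree of $v$ would lie beyond every edge of the ray. So some vertex has no outgoing edge. Its part contains $Y$, since an element of $Y$ outside the part would give an outgoing edge. Thus a translate of the box lies in $M_\alpha^+$, hence in $M_\alpha$, and the induction hypothesis applies.] $\square_{2.4}$

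**2.5 Claim.** *Let $M=M_\kappa$ and $G=G_\kappa$. Then $G$ acts faithfully on $M$, and $\operatorname{Aut}(M)=G$.*

*Proof.* By 2.4(b), $|gP\cap g'P|\le\kappa<\lambda$ for $g\ne g'$. In particular the action is faithful. It is transitive by 2.1(2)(b) and the construction, so the sets $gP$ cover $M$.

$(*)_1$ Every $f\in\operatorname{Aut}(M)$ maps $P$ into some $gP$.

[Why? By 2.4(c), after composing $f$ with a member of $G$, we may assume that
$$Z=\{u\in P:f(u)\in P\}$$
contains a sub-box of the box in 2.2. Suppose that $u\in P$ and that more than $\kappa$ elements of $Z$ lie on links consisting of $u$ and members of $Z$. Then $u\in Z$, since otherwise 2.4(a) fails for $F=\{f(u)\}$.

Given a point, choose a point of $Z$ in each of the other classes. These points lie on $\kappa^+$ lines from the sub-box. So $Z$ contains all points. Every line lies on links with $\lambda$ points, so $Z$ also contains all lines.]

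Fix $f\in\operatorname{Aut}(M)$.

$(*)_2$ For each $g\in G$ there is a unique $\theta(g)\in G$ with $fg\restriction P=\theta(g)\restriction P$.

[Why? By $(*)_1$ there are $g',g''$ with $f(gP)\subseteq g'P$ and $f^{-1}(g'P)\subseteq g''P$. Then $gP\subseteq g''P$, so $g=g''$ and $f(gP)=g'P$. This determines $g'$, and $P$ is rigid.]

$(*)_3$ $\theta(gt_p)=\theta(g)t_p$ for all $g$ and $p$.

[Why? Let $k=\theta(g)^{-1}\theta(gt_p)$. For $x\in L_p$, both $x$ and $t_px$ lie in $P$, so
$$\theta(gt_p)x=f(gt_px)=\theta(g)t_px.$$
Thus $kL_p=L'_p$. Hence $k\ne1$ and $L'_p\subseteq P\cap kP$. No handle is assigned twice, so 2.4(b) gives $k=t_p$.]

The $t_p$ generate $G$, so $\theta(g)=\theta(1)g$ for all $g$. Thus $f$ agrees with $\theta(1)$ on every $gP$, and $f=\theta(1)$. $\square_{2.5}$

As $\kappa$ is regular, every partial isomorphism of $M$ of size $<\kappa$ belongs to some $\Pi_\alpha$, and so extends to an automorphism. Every $g\in G_\alpha\setminus\{1\}$ interchanges the distinct elements $\langle g^2\rangle$ and $g\langle g^2\rangle$ added in 2.3(2). Together with 2.5, this gives:

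**2.6 Conclusion.** *Let $\mathcal K$ be suitable, let $\kappa$ be an infinite regular cardinal, and let $\lambda=\lambda^{<\kappa}>\kappa$. Then there is $M\in\overline{\mathcal K}$ of size $\lambda$ such that:*

- (a) *$M$ is $\kappa$-homogeneous and embeds every member of $\overline{\mathcal K}$ of size $<\kappa$;*
- (b) *$\operatorname{Aut}(M)$ is a free group of rank $\lambda$;*
- (c) *every non-trivial automorphism interchanges two elements, so every expansion of $M$ by a linear order is rigid.*

*For $\kappa=\aleph_0$ this applies to every uncountable $\lambda$.*

## References

[AS] K. Auinger and B. Steinberg, *A constructive version of the Ribes–Zalesskiĭ product theorem*, Math. Z. 250 (2005), 287–297.

[Ba] D. Bartošová, *Universal minimal flows of groups of automorphisms of uncountable structures*, Canad. Math. Bull. 56 (2013), 709–722.

[BM] M. Bhattacharjee and D. Macpherson, *A locally finite dense group acting on the random graph*, Forum Math. 17 (2005), 513–517.

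[BZ] G. Basso and A. Zucker, *Topological dynamics beyond Polish groups*, Comment. Math. Helv. 96 (2021), 589–630.

[Hi] K. Hickin, *Complete universal locally finite groups*, Trans. Amer. Math. Soc. 239 (1978), 213–227.

[HKN] J. Hubička, M. Konečný and J. Nešetřil, *All those EPPA classes (strengthenings of the Herwig–Lascar theorem)*, Trans. Amer. Math. Soc. 375 (2022), 7601–7667.

[HS] G. Higman and A. H. Stone, *On inverse systems with trivial limits*, J. London Math. Soc. 29 (1954), 233–236.

[KPT] A. S. Kechris, V. G. Pestov and S. Todorcevic, *Fraïssé limits, Ramsey theory, and topological dynamics of automorphism groups*, Geom. Funct. Anal. 15 (2005), 106–189.

[Ma] H. D. Macpherson, *Groups of automorphisms of $\aleph_0$-categorical structures*, Quart. J. Math. Oxford 37 (1986), 449–465.

[MS] G. Melles and S. Shelah, *Aut(M) has a large dense free subgroup for saturated M*, Bull. London Math. Soc. 26 (1994), 339–344.

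[Ro] D. J. S. Robinson, *A Course in the Theory of Groups*, 2nd ed., Springer, 1996.

[Se] J.-P. Serre, *Trees*, Springer, 1980.

[Sh] S. Shelah, *A long EF-equivalence non isomorphic models*, Publication 836, arXiv preprint, 2004.
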